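# Dilatation and the genus of canonical components of once-punctured torus bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a hyperbolic once-punctured torus bundle whose monodromy is primitive and has dilatation $\lambda$. We prove that if the volume of $M$ exceeds an absolute constant, then the canonical components of its $\mathrm{SL}_2(\mathbb C)$ and $\mathrm{PSL}_2(\mathbb C)$ character varieties have genus between $\lambda^c$ and $\lambda^2$, for an absolute $c>0$. This answers a question of Baker and Petersen for these manifolds. With no assumption on the volume, we show that the trace of the longitude has degree at least $\lambda^c$ on a canonical component.

## 1. Introduction

The $\mathrm{SL}_2(\mathbb C)$ character variety of a one-cusped hyperbolic 3-manifold encodes much of its topology [CS]. A component containing the character of a discrete faithful representation is called *canonical*. It is a curve, and one would like to know what its genus measures.

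The genus has been computed for double twist knots by Macasieb, Petersen and van Luijk [MPL], and for once-punctured torus bundles of tunnel number one by Baker and Petersen [BP]. In the second family the dilatation of the monodromy is about twice the genus, and [BP] asks how the two are related for fibered manifolds in general. Tillmann and Yao [TY] treated further families of bundles, including one of unbounded $\mathrm{PSL}_2(\mathbb C)$ genus. Petersen and Reid [PR] studied genus and gonality under Dehn filling. All of these families have bounded volume.

The obstacle to a general lower bound is that the character variety can have many components [BLZ]. A count of all characters therefore says little about the canonical one. For the analogous dynatomic curves of families of endomorphisms of projective space, Ji and Xie [JX] prove that bifurcation forces the genus to tend to infinity along generic sequences, without a rate.

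Let $M_A$ be the once-punctured torus bundle with monodromy $A\in \mathrm{SL}_2(\mathbb Z)$, where $|\operatorname{tr}A|>2$, and let $\lambda$ be the dilatation. Call $A$ *primitive* if its image in $\mathrm{PSL}_2(\mathbb Z)$ is not a proper power. Our main result is the following.

**Theorem 7.2.** *There are absolute constants $c>0$ and $V_0$ with the following property. If $A$ is primitive and $\operatorname{vol}(M_A)\ge V_0$, then the genus $g$ of any canonical component of the $\mathrm{SL}_2(\mathbb C)$ or $\mathrm{PSL}_2(\mathbb C)$ character variety of $M_A$ satisfies*
$$\lambda^c\le g\le\lambda^2 .$$

Thus $\log g$ is comparable to the entropy of the monodromy, and $g$ is at least exponential in the volume. Neither hypothesis can simply be dropped. The genus stays bounded along the powers of $A$, and the $\mathrm{PSL}_2(\mathbb C)$ canonical components in [BP] are all rational.

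Most of the work goes into a statement that holds for every volume. Let $Y$ be the curve obtained by restricting a canonical component to the fiber, and let $D$ be the degree on $Y$ of the trace of the longitude.

**Theorem 6.1.** *There is an absolute $c>0$ such that $\lambda^c\le D\le\lambda+8$ for every primitive $A$.*

**Corollary 7.3.** *For every primitive $A$, the $\mathrm{SL}_2(\mathbb C)$ canonical components of at least one of $M_A$ and $M_{-A}$ have genus at least $\lambda^c/4-3$.*

We do not compute $c$, and we do not treat fibers of higher genus.

**Question 1.1.** What is the best exponent $c$? Does a bound as in Corollary 7.3 hold for both signs?

The reducible characters on $Y$ are torsion points of a torus, and they form a Galois invariant set. Their use in studying components goes back to [Bu, BLZ], and the dynamical picture is that of [Ca]. We show that $Y$ branches near any such point whose orbit passes close to the trivial character. If $\log D$ were small compared with $\log\lambda$, this would force long repetitions in the orbit. An interpolation determinant, in the manner of [BoP], rules out the repetitions.

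### 1.1. Organization

Section 2 describes the monodromies and Section 3 the curve $Y$. In Section 4 we study the branching of $Y$ near its reducible characters, and in Section 5 the distribution of their Galois conjugates. The degree is bounded in Section 6 and the genus in Section 7. Constants, including those implied by $O(\cdot)$ and $\ll$, are absolute unless stated otherwise.

## 2. Once-punctured Torus Bundles

Let $S$ be the once-punctured torus and identify $H_1(S)$ with $\mathbb Z^2$. Up to sign and conjugacy, $A$ is a product of $N$ alternating positive powers of the two elementary matrices, with $N$ even [Gu]. Equivalently, there are $N$-periodic integers $a_j\ge1$ and bases $(v_j,v_{j+1})$ of $\mathbb Z^2$ with
$$v_{j+1}=a_jv_j+v_{j-1},\qquad Av_j=\pm v_{j+N}.$$
The vectors $v_{j-1}+iv_j$, for $0\le i\le a_j$, are the vertices of the $A$-invariant strip of Farey triangles. By [Gu, Theorem B.1], $\operatorname{vol}(M_A)\ll N$.

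We call $v_j$ the *pivot* $j$ and $(v_j,v_{j+1})$ the *edge* $j$. Write $|w|_j$ for the sup norm of $w$ in this basis. The *length* of an interval $I\subset\mathbb Z$ is $\ell(I)=\sum_{j\in I}\log(a_j+1)$. The norms $|\cdot|_{j-1}$ and $|\cdot|_j$ differ by a factor of at most $a_j+1$.

**Lemma 2.1.** *Let $(d_j)$ be a real solution of $d_{j+1}=a_jd_j+d_{j-1}$. If $d_jd_{j+1}\ge0$, then for $k\ge 0$*
$$|d_{j+2k+2}|\ge e^{\ell([j+2,\,j+2k+1])/2}\max(|d_j|,|d_{j+1}|).$$
*If $d_jd_{j+1}\le 0$, the corresponding estimate holds in the backward direction.*

*Proof.* We may assume $d_j,d_{j+1}\ge0$. Then $d_{j+2}\ge\max(d_j,d_{j+1})$, and $d_{i+2}\ge(a_ia_{i+1}+1)d_i$ for $i>j$. Now use $(ab+1)^2\ge(a+1)(b+1)$. The backward case is symmetric. ∎

In particular $\log\lambda\le\ell([1,N])\le2\log\lambda$.

For $0\ne w\in\mathbb Z^2$ put $d_j=\det(w,v_j)$. The coordinates of $w$ at edge $j$ are $(p,q)=\pm(d_{j+1},-d_j)$. The products $d_jd_{j+1}$ are nondecreasing. They take both signs, because a nonzero integer solution cannot decay. Let the *turning index* $\tau(w)$ be the first $j$ with $d_jd_{j+1}\ge0$. The recursion gives three facts.

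- We have $pq>0$ for $j<\tau(w)$, and $pq<0$ for $j\ge\tau(w)+2$.
- On each of the ranges $j\ge\tau(w)$ and $j<\tau(w)$, the norm $|w|_j$ is monotone. It at least doubles every three steps away from $\tau(w)$.
- Euclid's algorithm applied to $(p,q)$ recovers the $a_i$ between $j$ and $\tau(w)$, apart from a bounded number next to $\tau(w)$.

Let $F$ be a nonzero integral quadratic form invariant under $A$. It is nondegenerate, and the numbers $F(v_j)$ are nonzero and alternate in sign.

**Lemma 2.2.** *If $A$ is primitive and $F$ has the same coefficients at edges $j$ and $l$, then $j\equiv l \pmod N$.*

*Proof.* The signs show that $j\equiv l\pmod 2$. So the map taking edge $j$ to edge $l$ lies in $\mathrm{SO}(F,\mathbb Z)$, which is $\pm\langle A\rangle$ by primitivity. ∎

Two of our proofs use limits of monodromies.

**Definition 2.3.** Consider a sequence of monodromies, each with a marked edge, which we renumber $0$ and use as a basis. Pass to a subsequence along which each $a_j$ is eventually constant or tends to infinity. The first $e\ge1$ and the last $e\le0$ with $a_e\to\infty$, when they exist, are the *end pivots*. The pivots up to and including these are *visible*. Visible pivots have eventually constant coordinates.

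Let $\xi_+$ be the direction of the right end pivot, or the limiting direction of $v_j$ as $j\to+\infty$ if there is none. Define $\xi_-$ similarly. We normalize
$$\xi_+=v_1+\nu_+v_0,\qquad \xi_-=v_0-\nu_-v_1,\qquad \nu_\pm\in[0,1],$$
so that $1\le|\det(\xi_+,\xi_-)|\le2$.

## 3. The Canonical Curve on the Fiber

For primitive $v\in\mathbb Z^2$, let $t_v$ be the trace of the simple closed curve in the class $v$. For any basis $(v,w)$ we have $t_{v+w}+t_{v-w}=t_vt_w$. The functions $(x,y,z)=(t_v,t_w,t_{v+w})$ identify the character variety of $S$ with $\mathbb C^3$. The trace of the longitude is $\kappa+2$, where
$$\kappa=x^2+y^2+z^2-xyz-4 .$$
Put $x_j=t_{v_j}$, $z_j=t_{v_j+v_{j+1}}$ and $P_j=(x_j,x_{j+1},z_j)$. Characters of $M_A$ restrict to points of the fixed set $\operatorname{Fix}(A)\subset\mathbb C^3$, on which $P_{j+N}=P_j$.

If $x_j=e+e^{-1}\neq\pm2$, the trace identity gives
$$t_{v_{j-1}+iv_j}=pe^i+qe^{-i},\qquad pq=1-\frac{\kappa}{x_j^2-4}.\tag{3.1}$$

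At the trivial character $o=(2,2,2)$ the trace identity linearizes to the parallelogram law. Let $Q$ be the quadratic form with values $2-x,2-y,2-z$ on $v,w,v+w$. Then for each fixed primitive $u$,
$$t_u=2-Q(u)+O_u(|Q|^2),\qquad \kappa=\operatorname{disc}Q+O(|Q|^3).\tag{3.2}$$

**Proposition 3.1.** *There is a unique component $Y$ of $\operatorname{Fix}(A)$ through $o$. It is the closure of the restriction of a canonical component, it is defined over $\mathbb Q$, and it is smooth at $o$ with tangent direction $F$.*

*Proof.* Heusener, Porti and Suárez [HPS] construct hyperbolic cone structures on the closed torus bundle, singular along the zero section, for all cone angles in $(0,2\pi)$. As the angle tends to $2\pi$ these collapse to the base circle, and the holonomy character becomes trivial on the fiber. As the angle decreases to $0$ they tend to the complete structure on $M_A$ (see also [Ko]).

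By local rigidity for cone angles at most $2\pi$ [HK], these holonomies are smooth points of the character variety. They therefore lie on one canonical component. Lift the path to $\mathrm{SL}_2(\mathbb C)$. After twisting by a sign character of $\pi_1M_A$, its restriction to $S$ tends to $o$.

By (3.2), $A$ acts on the tangent space at $o$ with eigenvalues $\lambda^2,1,\lambda^{-2}$, and its fixed line is spanned by $F$. So $o$ is a smooth rational point of $\operatorname{Fix}(A)$, and the remaining statements follow. ∎

All canonical components are related by sign twists and complex conjugation, so they have the same genus. The curve $Y$ is unchanged if $A$ is replaced by $\pm A^k$.

From now on $A$ is primitive, and $Y$ also denotes its smooth projective model. Put
$$D=\deg\kappa,\qquad L=\log D .$$
Differentiating at $o$ shows that $x_j$ and $x_j^2-4-\kappa$ are nonconstant on $Y$. With Lemma 2.2 it also gives, for functions on $Y$,
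$$x_j=x_l\ \Rightarrow\ F(v_j)=F(v_l),\qquad P_j=P_l\ \Rightarrow\ j\equiv l \pmod N.\tag{3.3}$$

The next proof uses a non-archimedean form of Bowditch's analysis of Markoff maps [Bo].

**Lemma 3.2.** *For every non-archimedean absolute value on the function field of $Y$, we have $|x_j|,|z_j|\le B:=\max(1,|\kappa|^{1/2})$. Hence $x_j$ and $z_j$ are integral over $\mathbb Z[\kappa]$ and have degree at most $D/2$. Moreover*
$$\deg x_j\le 2D/a_j,\qquad\text{and so}\qquad a_j\le2D .$$

*Proof.* By periodicity $|t_v|$ attains a maximum $M$ on the vertices of the strip. Suppose $M>B$, and take a triangle $(x,y,z)$ of the strip with $|z|=M$.

If $|x|,|y|<M$, the equation for $\kappa$ gives $|xy|=M$, so $|x|,|y|>1$. One of the neighboring triangles in the strip has a vertex $zx-y$ or $zy-x$. Its size exceeds $M$, which is impossible.

We may therefore assume $|y|=M$, and the equation then gives $|x|\le1$. Since $|yz-x|>M$, the strip does not cross the edge $(y,z)$, so it turns about $x$. The same reasoning applies to the next triangle. The strip then turns about $x$ forever, a contradiction.

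Now take a place of $\mathbb C(Y)$ with $|x_j|>1$, and choose $|e|=|x_j|$ in (3.1). The values $i=0$ and $i=a_j$ give $|p|\le B|x_j|^{-a_j}$ and $|q|\le B$. Thus at every place
$$\log|x_j^2-4-\kappa|\le2\log B-(a_j-2)\log^+|x_j| .$$
The product formula gives $(a_j-2)\deg x_j\le D$. Add $2\deg x_j\le D$. ∎

The points of $\mathbb C^3$ with $\kappa=0$ are the characters $t_v=2\cos\theta(v)$, where $\theta\in\operatorname{Hom}(\mathbb Z^2,\mathbb C/2\pi\mathbb Z)$ is defined up to sign. Such a point is fixed exactly when $\theta\circ A=\pm\theta$. In that case $\theta$ has finite order.

**Definition 3.3.** Let $T$ be the set of points $\pm\theta$ of $Y$ with $\kappa=0$ and $2\theta\ne0$.

**Lemma 3.4.**

1. *The function $\kappa$ is a local coordinate on $\operatorname{Fix}(A)$ at each point of $T$. Also $D-8\le|T|\le D-2$ and $D\le\lambda+8$.*
2. *If $\theta\in T$ has order $n$, then $b\theta\in T$ for all $b$ prime to $n$, and $n\le8D^2$.*
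3. *At most $y^3$ points of $T$ have order at most $y$. At most $2y^2D/a_j$ points of $T$ have $\theta(v_j)$ of order at most $y$.*

*Proof.* At $\theta\in T$ the surface $\kappa=0$ is smooth, and the monodromy acts on its tangent plane with eigenvalues $\pm\lambda^{\pm1}$. The implicit function theorem gives the first claim.

The four characters with $2\theta=0$ are sign twists of $o$. By (3.2), $\kappa$ has a double zero at each of them that lies on $Y$. Also $|T|\le\frac12(|\det(A-I)|+|\det(A+I)|)-1\le\lambda$. This proves (1).

Part (2) holds because $Y$ is defined over $\mathbb Q$ and $\sqrt{n/2}\le\varphi(n)\le2D$. Part (3) follows by counting and from Lemma 3.2. ∎

## 4. Branching near the Reducible Characters

For $\theta\in Y$ with $\kappa=0$, let $V(\theta,\varepsilon)$ be the component of $\{|\kappa|\le\varepsilon^2\}\subset Y$ containing $\theta$. It is a branched cover of the disk $|\kappa|\le\varepsilon^2$, and we write $\deg V$ for its degree.

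We measure traces by their angles:
$$\operatorname{dist}(t,t')=\min\{|\alpha-\alpha'|:2\cos\alpha=t,\ 2\cos\alpha'=t'\}.$$
On bounded sets, $|t-t'|\ll\operatorname{dist}(t,t')\ll|t-t'|^{1/2}$.

Suppose two characters $\phi,\theta$ with $\kappa=0$ have traces within distance $\omega$ on each of $v,w,v+w$. Two of the three signs relating their angles agree, and any two of these vectors form a basis. Hence, with a single sign,
$$\phi=\pm\theta+O(\omega)\quad\text{on } v\text{ and }w.\tag{4.1}$$

### 4.1. Shadowing

**Lemma 4.1.** *Let $\eta$ be small. Suppose that along a path $x_{j-1}$ and $x_{j+1}$ stay within distance $\eta$ of fixed numbers in $[-2,2]$, and that $|\kappa|<\eta^2|x_j^2-4|$. If $x_j=2\cos\alpha$ with $\alpha$ continuous, then $a_j\alpha$ varies by $O(\eta)$.*

*Proof.* Put $R=(1-\kappa/(x_j^2-4))^{1/2}=1+O(\eta^2)$. By (3.1) there is a continuous $\beta$ with
$$x_{j-1}=2R\cos\beta,\qquad x_{j+1}=2R\cos(\beta+a_j\alpha).\tag{4.2}$$
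Both $\beta$ and $\beta+a_j\alpha$ vary by $O(\eta)$. ∎

**Proposition 4.2.** *There are constants $K$ and $\varepsilon_0$ such that for $\varepsilon\le\varepsilon_0$ the following holds on $V(\theta,\varepsilon)$. For all $j$ and all $1\le h\le\min(a_j,1/\varepsilon)$,*
$$\operatorname{dist}(x_j,x_j(\theta))\le K\sqrt{\varepsilon/h},\qquad \operatorname{dist}(z_j,z_j(\theta))\le K\sqrt\varepsilon .$$

*Proof. Step 1.* Consider a path in $V$ starting at $\theta$, along which every $x_j$ stays within distance $\omega$ of its initial value. Assume that $\omega$ and $\sqrt\varepsilon/\omega$ are small. We claim that $x_j$ stays within distance $O(\sigma)$ of its initial value, where $\sigma=\omega/\sqrt h$.

On a subpath where $|\sin\alpha|\ge\sigma$, apply Lemma 4.1 with $\eta=\omega+\varepsilon/\sigma$. This is small and at most $2\omega\sqrt h$, so $\alpha$ varies by $O(\omega\sqrt h/a_j)=O(\sigma)$. At all other points $x_j$ is within distance $O(\sigma)$ of $2$ or $-2$, and only one of these can occur. The claim follows.

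It therefore suffices to prove the proposition for $h=1$.

*Step 2.* If that case fails, there is a sequence of such paths along which the largest displacement of any $x_j$ or $z_j$ is exactly $\omega$, where $\omega\to0$ and $\omega/\sqrt\varepsilon\to\infty$. Renumber so that it is attained by $x_0$ or $z_0$, and pass to a limit as in Definition 2.3.

For $k=1,\dots,5$ choose a point of the path where the larger of the displacements of $x_0$ and $z_0$ equals $k\omega/5$. Since $\kappa$ is a monic quadratic in $z_0$, changing $z_0$ by at most $\varepsilon$ gives a character $\phi_k$ with $\kappa=0$. This moves each visible trace a distance $o(\omega)$. By (4.1) we may write $\phi_k=\theta+\omega\psi_k$, with $\psi_k\in\operatorname{Hom}(\mathbb Z^2,\mathbb C)$ bounded. Pass to limits, still denoted $\psi_k$.

For each visible $j$ we have $\phi_k(v_j)=\pm\theta(v_j)+O(\omega)$ with an absolute constant. By Step 1 the error is $o(\omega)$ at an end pivot. Along a subsequence the signs depend only on $k$ and $j$. If $k$ and $k'$ have the same sign at $j$, then $(\psi_k-\psi_{k'})(v_j)=O(1)$. This value is $0$ if $j$ is an end pivot.

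Among any three indices $k$, two have the same sign at the right end pivot, or for infinitely many $j>0$ if there is none. So $\psi_k(\xi_+)$ takes at most two values. The same holds for $\psi_k(\xi_-)$. Hence two of the five $\psi_k$ coincide. The corresponding values of $x_0$ and $z_0$ are then at distance $o(\omega)$, contrary to their choice. ∎

**Corollary 4.3.** *We have $D\to\infty$ as $\lambda\to\infty$.*

*Proof.* Suppose $D$ is bounded. The characteristic polynomials of the $x_j$ and $z_j$ over $\mathbb Q(\kappa)$ have coefficients in $\mathbb Z[\kappa]$. These have bounded degree by Lemma 3.2, and are bounded on $|\kappa|\le\varepsilon_0^2$ by Proposition 4.2. There are finitely many such polynomials, so (3.3) bounds $N$. Since $a_j\le2D$, this bounds $\lambda$. ∎

### 4.2. Sources of branching

We say that $\theta\in T$ has a *$\delta$-passage* at edge $j$ if, modulo $2\pi$,
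$$\theta(v_j)\in[3\sqrt\delta,4\sqrt\delta],\qquad\theta(v_{j+1})\in[\sqrt\delta,2\sqrt\delta].$$

**Lemma 4.4.** *There is $\delta_0>0$ such that the following holds for $\delta\le\delta_0$. If $\theta$ has a $\delta$-passage and $V=V(\theta,50\delta)$, then the total ramification of $V$ over the annulus $\delta^2/2\le|\kappa|\le2500\delta^2$ is at least $\frac12\deg V$. In particular $\deg V\ge2$.*

*Proof.* Take a sequence of counterexamples with $\delta\to0$ and the passage at edge $0$, and pass to a limit as in Definition 2.3. We may assume that $\theta/\sqrt\delta$ tends to a linear form $\theta^*$. Then $\theta^*(\xi_+)\in[1,6]$ and $\theta^*(\xi_-)\in[1,4]$.

On $V$ define a quadratic form $Q$ by $t_v=2-\delta Q(v)$ for $v=v_0,v_1,v_0+v_1$. It is bounded, by Proposition 4.2. Let $Q^*$ be any limit of its values. By (3.2) and Proposition 4.2,
$$Q^*(v_j)=(\theta^*(v_j)+O(1))^2$$
for visible $j$, with no error at an end pivot. Hence $Q^*(\xi_\pm)=\theta^*(\xi_\pm)^2$.

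Let $G=Q(\xi_++\xi_-)-Q(\xi_+)-Q(\xi_-)$, a holomorphic function on $V$, and let $d=\det(\xi_+,\xi_-)$. Uniformly on $V$,
$$G^2=4Q(\xi_+)Q(\xi_-)+d^2\operatorname{disc}Q=d^2(\kappa/\delta^2+\kappa_0)+o(1),$$
where $\kappa_0=4\theta^*(\xi_+)^2\theta^*(\xi_-)^2/d^2\in[1,2304]$.

Take a disk centered at $-\kappa_0\delta^2$, of radius between $\delta^2/3$ and $\delta^2/2$, whose boundary avoids the branch values. Let $U$ be its preimage in $V$. On each boundary circle of $U$, the covering degree equals the winding number of $G^2$, so it is even. Thus $\chi(U)\le\frac12\deg V$. The ramification in $U$ is $\deg V-\chi(U)\ge\frac12\deg V$, a contradiction. ∎

**Lemma 4.5.** *For each small $\varepsilon$ there is $a(\varepsilon)$ such that the following holds. If $a_j\ge a(\varepsilon)$ and $\theta(v_j)\in[\varepsilon/100,\varepsilon/50]$, then $\deg V(\theta,\varepsilon)\ge2$.*

*Proof.* Otherwise $(x,y,z)=P_j$ is a bounded holomorphic function of $\kappa$ on $|\kappa|\le\varepsilon^2$. On a smaller disk depending only on $\varepsilon$, Proposition 4.2 and Lemma 4.1 give $x-x(\theta)=O(1/a_j)$. By the three circles theorem, $|x-2|\le\varepsilon^2/1000$ on the circle $|\kappa|=\varepsilon^2/2$ once $a_j$ is large. But
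$$(y-z)^2=\kappa-(x-2)(x+2-yz),\qquad|x+2-yz|\le9 .$$
So a square has winding number one on that circle, which is impossible. ∎

### 4.3. Critical pivots

Write $\|\gamma\|$ for the distance from $\gamma$ to $\pi\mathbb Z$. Fix a constant $K_1$ much larger than $K$.

**Definition 4.6.** Put $h_l=\min(a_l,\varepsilon^{-1/2})$. The pivot $l$ is *$\varepsilon$-critical* for $\theta$ if, for some $h\in[1,h_l]$ and some choice of sign,
$$\|\theta(v_l)\|\le K_1\sqrt{\varepsilon/h},\qquad\|\theta(v_{l\pm1})\|\le K_1h\sqrt\varepsilon .$$

**Proposition 4.7.** *There is a constant $K_0$ such that the following holds for small $\varepsilon$. If $\theta\in T$ and $\deg V(\theta,\varepsilon)\ge2$, then every interval $I$ with $\ell(I)\ge K_0L$ contains an $\varepsilon$-critical pivot.*

*Proof.* By Lemma 3.4, $V$ contains a point $\theta'\ne\pm\theta$ with $\kappa=0$. Suppose $I$ has no critical pivot.

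Call $l\in I$ *large* if $\|\theta(v_l)\|>K_1\sqrt{\varepsilon/h_l}$, and *small* otherwise. If $l$ is small, then both $\|\theta(v_{l\pm1})\|$ exceed $K_1h_l\sqrt\varepsilon$. So $h_l=a_l$, we have $K_1a_l\sqrt\varepsilon<\pi/2$, and the neighbors of $l$ are large. Trim $I$ so that its ends are large.

For large $l$, Proposition 4.2 gives a holomorphic $\alpha_l$ on $V$ with $x_l=2\cos\alpha_l$ and
$$|\alpha_l-\theta(v_l)|\le (K/K_1)\|\theta(v_l)\| .$$
There is a unique sign $\sigma_l$ with $\theta'(v_l)=\sigma_l\alpha_l(\theta')$. We claim that these signs agree.

Suppose $l$ and $l+1$ are both large. Then $\|\theta(v_l)\|\,\|\theta(v_{l+1})\|\ge K_1^2\varepsilon$. Indeed, if one factor is $K_1\sqrt{\varepsilon/h}$ with $h>1$, the other exceeds $K_1h\sqrt\varepsilon$. We have
$$(2z_l-x_lx_{l+1})^2=16\sin^2\alpha_l\sin^2\alpha_{l+1}+4\kappa .\tag{4.3}$$
So the ratio of $2z_l-x_lx_{l+1}$ to $-4\sin\alpha_l\sin\alpha_{l+1}$ has square close to $1$ on $V$. It equals $1$ at $\theta$, hence also at $\theta'$. This says that $\sigma_l=\sigma_{l+1}$.

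Suppose $l$ is small. By (4.1), $\theta'=\sigma\theta+O(K\sqrt\varepsilon)$ on $v_{l-1}$ and $v_l$, for some sign $\sigma$. On $v_{l+1}$ the error is $O(Ka_l\sqrt\varepsilon)$. These errors are much smaller than $\|\theta(v_{l\pm1})\|$, so $\sigma_{l-1}=\sigma=\sigma_{l+1}$. This proves the claim.

Choose the sign of $\theta'$ so that all $\sigma_l=1$. Let $\Delta_l=O(K\sqrt\varepsilon)$ be the real number representing $(\theta'-\theta)(v_l)$. Then $|a_l\Delta_l|<1$. For small $l$ this follows from the bound on $a_l$. For large $l$ it follows from Lemma 4.1 with $\eta=O(\varepsilon^{1/4})$.

The congruence $\Delta_{l+1}\equiv a_l\Delta_l+\Delta_{l-1}\pmod{2\pi}$ is therefore an equality inside $I$. This solution is nonzero and bounded by $1$. Its nonzero values have size at least $2\pi/(64D^4)$, by Lemma 3.4. Apply Lemma 2.1 at an edge dividing $I$ into parts of nearly equal length. Since $a_l\le2D$, this gives $\ell(I)\ll L$. ∎

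## 5. Galois Conjugates

For $\theta\in T$, probabilities will refer to a uniformly random unit $b$ modulo the order of $\theta$.

**Lemma 5.1.** *Let $\gamma_1,\dots,\gamma_k$ be values of $\theta$, with $k\le4$.*

1. *If the $\gamma_i$ satisfy no nontrivial integer relation with coefficients at most $H$, then $(b\gamma_1,\dots,b\gamma_k)$ has discrepancy $O(H^{-1/4})$.*
2. *For any $s_i>0$,*
$$\mathbb P\big(\|b\gamma_i\|\le s_i\text{ for all }i\big)\ll\prod_i\min(1,s_i)\sum_{|e_i|\le1/s_i}\operatorname{ord}\Big(\sum e_i\gamma_i\Big)^{-1/2}.$$

*Proof.* If $\gamma$ has order $q$, the mean of $e^{ib\gamma}$ is a normalized Ramanujan sum, of size at most $1/\varphi(q)\ll q^{-1/2}$. For (1), apply the Erdős–Turán–Koksma inequality with frequencies up to $H^{1/4}$. For (2), majorize each condition by a multiple of a Fejér kernel in $2b\gamma_i$. ∎

**Definition 5.2.** An edge $j$ is *$H$-good* for $\theta$ if no nonzero $w\in\ker\theta$ has $|w|_j\le H$. Edges $j$ and $l$ are *$H$-independent* if $\theta(w)=\theta(w')$, with $|w|_j,|w'|_l\le H$, implies $w=w'=0$. A *piece* is an interval $J$ with $\ell(J\setminus\{\min J\})\le L/100$.

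On a piece the norms $|\cdot|_j$ agree up to a factor $D^{1/100}$. An interval of length $O(L)$ is a union of $O(1)$ pieces.

Assume that $D$ is large and that $\theta$ has order at least $D^{1/4}$. By Lemma 3.4 this excludes only $o(D)$ points of $T$. Call a nonzero $w\in\ker\theta$ *short* for $J$ if $|w|_j\le D^{1/10}$ for some $j\in J$. The determinant of two kernel vectors is a multiple of the order of $\theta$. Hence all short vectors for $J$ are parallel.

**Lemma 5.3.** *Let $J$ be a piece and let $2\le H\le D^{1/200}$.*

1. *All but $O(\log H)$ edges of $J$ are $H$-good.*
2. *After removing $O(\log H)$ edges, $J$ splits into two intervals. In each of them, edges more than $O(\log H)$ apart are $H$-independent.*
3. *For any $\gamma\in\mathbb R/2\pi\mathbb Z$, only $O(\log H)$ edges $l\in J$ admit a relation $\theta(w)=e\gamma$ with $0<|w|_l\le H$ and $|e|\le H$.*

*Proof.* We prove (1) and (2) for $H\le D^{1/100}$. Let $w_0$ be a short vector if there is one, and any nonzero integer vector otherwise. Suppose $\theta(w)=\theta(w')$ with $|w|_j,|w'|_l\le H$. Then $w-w'$ is zero or short, so
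$$\det(w,w_0)=\det(w',w_0).\tag{5.1}$$

Remove the edges within $C\log H$ of $\tau(w_0)$, for a large constant $C$. Let $j$ be a remaining edge, and let $0<|w|_j\le H$. Then $|j-\tau(w)|\ll\log H$. So there is an edge $i$, lying $O(\log H)$ steps from $j$ towards $\tau(w_0)$, at which one of $w,w_0$ has coordinates of equal sign and the other has coordinates of opposite signs. All four coordinates are nonzero. Hence
$$|w_0|_i\le|\det(w,w_0)|\le2H|w_0|_j .$$

The determinant is therefore nonzero, and (5.1) with $w'=0$ proves (1). Since $|w_0|_j$ grows geometrically on each side of $\tau(w_0)$, these inequalities and (5.1) also prove (2).

For (3), two such relations at $H$-good edges have $e\ne0$. Eliminating $\gamma$ shows that these edges are not $H^2$-independent. Now apply (2). ∎

## 6. The Degree

**Theorem 6.1.** *There is an absolute $c>0$ such that $\lambda^c\le D\le\lambda+8$ for every primitive $A$.*

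The upper bound is in Lemma 3.4, which also gives $D\ge2$. Suppose the lower bound fails. Then there is a sequence of primitive monodromies with $(\log\lambda)/L\to\infty$. By Corollary 4.3, $D\to\infty$. Throughout this section we work far enough along this sequence.

Among intervals of length at least $K_0L$, choose one, $I$, with the least number $m$ of pivots. Any $m$ consecutive pivots have length at most $(K_0+2)L$. Hence $N/m\to\infty$.

After passing to a subsequence, the largest number of pivots in an interval of length at most $L$ either tends to infinity or is bounded. We call these the *dense* and the *sparse* case.

### 6.1. Repetitions in the dense case

Let $r$ be an absolute constant, to be fixed below. There is an interval $\Sigma$ of $\mu$ indices with
$$\mu\to\infty,\qquad rm\le\mu\le N,\qquad\ell(\Sigma)\ll_rL .$$
Indeed, if $m\to\infty$ take any $rm$ consecutive indices. If $m$ is bounded, take an interval supplied by the dense hypothesis.

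Since $\mu\ll_rL$, Lemma 5.3 applies with $H$ any fixed power of $\mu$. Put
$$\delta=\mu^{-100},\qquad\varepsilon=50\delta,\qquad W=\lceil\mu^{2/3}\rceil .$$

Call $\theta\in T$ *typical* if its order is at least $D^{1/4}$, and $\theta(v_l)$ has order greater than $\mu^{11}$ for every $l\in I$ with $a_l>\mu^{24}$. By Lemma 3.4, all but $o(D)$ points are typical. The *state* of $\theta$ at edge $j$ is the pair $(\theta(v_j),\theta(v_{j+1}))$.

**Lemma 6.2.** *Let $\theta$ be typical. Outside a set of $o(\mu)$ edges of $\Sigma$, its state takes at most $C_1m$ values, where $C_1$ does not depend on $r$.*

*Proof.* We discard two sets of edges from $\Sigma$. First discard those that are not $\delta^{-10}$-good. Next, there are $O(\log\mu)$ edges that contain a pivot of $I$ and are not $\mu^{60}$-good. For each value $\gamma$ of $\theta$ at a pivot of such an edge, discard the $j\in\Sigma$ that admit a relation $\theta(w)=e\gamma$ with $0<|w|_j\le\mu^{60}$ and $|e|\le\mu^{60}$. By Lemma 5.3 we have discarded $O_r(\log^2\mu)$ edges.

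Fix a remaining $j$. Let $E$ be the event that $b\theta$ has a $\delta$-passage at $j$. By Lemma 5.1, $\mathbb P(E)\gg\delta$. By Lemma 4.4 and Proposition 4.7, $E$ is covered by the $O(m\log\mu)$ events
$$\|b\theta(v_l)\|\le s_1:=K_1\sqrt{\varepsilon/h},\qquad\|b\theta(v')\|\le s_2:=2K_1h\sqrt\varepsilon,\tag{6.1}$$
where $l\in I$, $v'=v_{l\pm1}$, and $h\le h_l$ is a power of $2$.

*Extracting relations.* Consider an event (6.1) whose conditional probability $p$, given $E$, is at least $\mu^{-2}$. By Lemma 5.1,
$$p\ll\operatorname*{avg}_{|e_1|\le1/s_1,\ |e_2|\le1/s_2}\ \sum_{|w|_j\le\delta^{-1/2}}\big(\operatorname{ord}\theta(e_1v_l+e_2v'-w)\big)^{-1/2}.$$
Terms of order greater than $\delta^{-4}$ contribute $O(\delta)$. Since $j$ is $\delta^{-10}$-good, each pair $(e_1,e_2)$ has at most one other term. So a proportion $\gg p$ of the pairs have a term of order $\ll p^{-2}$. Hence a proportion $\gg p^3$ have a term, say $w(e_1,e_2)$, of one common order $q\ll p^{-2}$.

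Choose a row, with $e_2$ fixed, in which these pairs have density $\gg p^3$. Along this row $w$ is an affine function of $e_1$. Indeed, for three entries, eliminating $v_l$ and $v'$ and multiplying by $q$ gives a kernel vector of norm less than $\delta^{-10}$, which must vanish.

Two entries of the row are $\gg p^3/s_1$ apart, so the slope of this affine function is $\ll p^{-3}s_1/\sqrt\delta$. Two entries are also $\ll p^{-3}$ apart. Subtracting these and multiplying by $q$ gives
$$e\,\theta(v_l)=\theta(w_1),\qquad1\le e\ll p^{-5},\qquad|w_1|_j\ll p^{-8}h^{-1/2}.$$

If $w_1\ne0$, then $h\ll p^{-16}$. If $w_1=0$, then $h\le a_l\le\mu^{24}$, because $\theta$ is typical. In both cases $h\ll\mu^{32}$, so $p^3/s_2\to\infty$. The same argument therefore applies to a column, and gives
$$e'\theta(v')=\theta(w_2),\qquad1\le e'\ll p^{-5},\qquad|w_2|_j\ll p^{-8}h .$$

The vectors $w_1,w_2$ are not both zero, since $\theta$ has order at least $D^{1/4}$. If they were linearly dependent, the edge formed by $v_l$ and $v'$ would not be $\mu^{60}$-good, and $j$ would have been discarded. So they are independent, and $h\ll p^{-16}$. Inverting the two relations gives
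$$f\theta(v_j)=\theta(u),\qquad f\theta(v_{j+1})=\theta(u').\tag{6.2}$$
Here $f$, $u$ and $u'$ are nonzero. The integer $f$ and the coordinates of $u,u'$ in the basis $(v_l,v')$ are $O(p^{-32})$.

*Counting events.* Let $y\ge\mu^{-2}$. Among the events with $p\ge y$ there are $O(\log(2/y))$ values of $h$. By (6.2) and Lemma 5.3(3) there are also $O(\log(2/y))$ values of $l$, since $I$ is a union of $O(1)$ pieces.

Summing dyadically, the events with $p<p_0$ have total conditional probability $O(p_0\log^2(2/p_0))+o(1)$. So some event has $p\ge p_0$, for an absolute $p_0>0$. For this event, (6.2) leaves $O(1)$ possible states for each $l\in I$. ∎

Fix an integer $r\ge4C_1$.

**Lemma 6.3.** *For typical $\theta$ there are $j'<j$ such that, for $|i|\le2W$, the edges $j+i$ and $j'+i$ lie in $\Sigma$, are $\mu^4$-good and have equal states, and $a_{j+i}=a_{j'+i}$.*

*Proof.* By Lemma 6.2, at least $\mu/2$ edges $j\in\Sigma$ have a *twin*: an edge $j'<j$ of $\Sigma$ with the same state. So there are pieces $J,J'\subset\Sigma$ such that $\gg\mu$ edges of $J$ have a twin in $J'$. For each such pair, let $g\in\mathrm{GL}_2(\mathbb Z)$ take edge $j$ to edge $j'$. Then $\theta\circ g=\theta$.

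Suppose all pairs give the same $g$. Then $g$ carries the part of the strip between the two extreme $j$ onto the part between their twins. It preserves the direction, since later pivots are positive combinations of earlier ones. So the $a_i$ and the states agree along $\gg\mu$ consecutive steps.

Otherwise two pairs give $g\ne\tilde g$. Applying $g-\tilde g$ to a suitable pivot of an edge in $J$ gives a nonzero kernel vector, of norm $O(D^{3/100})$ throughout $J'$. Let $w'$ generate the kernel on its line. For every pair, $g^{-1}w'$ is short for $J$ and primitive in $\ker\theta$. It therefore equals $\pm w$ for one fixed $w$.

So the coordinates of $w$ at $j$ and of $w'$ at $j'$ agree up to sign. In particular, each $j'$ is the twin of only $O(1)$ edges of $J$. We can thus choose a pair in which $j$ and $j'$ are more than $2\mu^{3/4}$ from $\tau(w)$ and $\tau(w')$ respectively, and from the ends of $\Sigma$. The signs of the coordinates show that both edges lie on the same side of their turning indices. By Euclid's algorithm the $a_i$, and hence the states, agree for $\mu^{3/4}$ steps towards the turning indices.

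In either case only $O(\log\mu)$ edges of $\Sigma$ fail to be $\mu^4$-good. So the run of agreement contains $4W+1$ consecutive good edges. ∎

**Proposition 6.4.** *There is a constant $c_1>0$ such that for all but $o(D)$ points $\theta\in T$ the following holds. With $j,j'$ as in Lemma 6.3, and everywhere on $V(\theta,\varepsilon)$,*
$$|P_{j+i}-P_{j'+i}|\le e^{-c_1W}\qquad(|i|\le W).$$

*Proof.* The same $j,j'$ serve for all conjugates $b\theta$. By Lemma 5.1, outside a proportion $O(W/\mu)$ of these we have $\|b\theta(v_{j+i})\|\ge1/\mu$ for all $|i|\le2W$. Assume that $\theta$ has this property.

By Proposition 4.2, at each pivot $l$ of the two windows there is a holomorphic angle $\alpha_l=\theta(v_l)+O(\sqrt\varepsilon)$ on $V$. Use the same real lifts of the $\theta(v_l)$ in both windows.

Let $\beta(\alpha,\alpha')$ be the solution near $\alpha'$ of $R\cos\beta=\cos\alpha'$, where $R=(1+\kappa/(4\sin^2\alpha))^{1/2}$. For fixed $\kappa$, the function $\beta(\alpha,\alpha')-\alpha'$ has derivatives $O(\varepsilon^2\mu^4)=o(1)$ in our range. By (4.2) and continuity,
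$$a_l\alpha_l-\beta(\alpha_l,\alpha_{l+1})+\beta(\alpha_l,\alpha_{l-1})$$
is a constant in $2\pi\mathbb Z$. Evaluating at $\theta$ shows that it is the same for $l=j+i$ and $l=j'+i$. So the differences $\Delta_i=\alpha_{j+i}-\alpha_{j'+i}$ satisfy
$$a_{j+i}\Delta_i-\Delta_{i+1}+\Delta_{i-1}=o(1)\big(|\Delta_{i-1}|+|\Delta_i|+|\Delta_{i+1}|\big).$$

Fix $|i_0|\le W+1$ and put $S_t=\sum_{|i-i_0|\le t}|\Delta_i|^2$. Multiply the last equation by $\overline{\Delta_i}$, take real parts, and sum over $|i-i_0|\le t$. The cross terms telescope, leaving
$$S_t\le\tfrac12(S_{t+1}-S_{t-1})+o(1)S_{t+1}\qquad(1\le t\le W-3).$$
Hence $S_{t-1}\le\frac12S_{t+1}$, and $\Delta_{i_0}$ is exponentially small in $W$.

Finally, as in the proof of Proposition 4.7, equation (4.3) expresses $z_l$ by the same Lipschitz function of $(\alpha_l,\alpha_{l+1})$ in both windows. ∎

### 6.2. An interpolation determinant

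We need many trace functions with few poles on $Y$. Choose bases $(g_j,g_{j+1})$ of $\pi_1S$, with $g_j$ in the class $v_j$ and $g_{j+1}=g_{j-1}g_j^{a_j}$. At a place of $\mathbb C(Y)$ put
$$B_i=\max(1,|\kappa|)\max(1,|x_i|)^{a_i}.$$
By Lemma 3.2, the sum of $\log B_i$ over all places is at most $3D$.

Let $t=\lceil C\log\mu\rceil$ for a large constant $C$. Call $(a_{j+i})_{|i|\le t}$ the *type* of $j$.

**Lemma 6.5.** *For $|w|_j\le\mu$ there is a word in $g_j,g_{j+1}$, of length $O(\mu)$ and homology class $w$, whose trace $\Phi_w(P_j)$ satisfies*
$$\log|\Phi_w(P_j)|\le O\Big(\sum_{|i|\le t}\log B_{j+i}\Big)$$
*at every place. The polynomial $\Phi_w\in\mathbb Z[x,y,z]$ depends only on the type of $j$ and the coordinates of $w$ at $j$.*

*Proof.* Take $j=0$. We use an Ostrowski expansion. Write $v_i=u_i\xi_++s_i\xi_-$, where now $\xi_\pm$ are the eigendirections of $A$, normalized as in Definition 2.3. The $u_i$ are positive and increasing, the $s_i$ alternate in sign, and
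$$u_{i+1}=a_iu_i+u_{i-1},\qquad|s_{i-1}|=a_i|s_i|+|s_{i+1}|,\qquad u_1,|s_0|\in[\tfrac12,1].$$

Expand the $\xi_+$-coordinate of $w$ greedily in $u_t,\dots,u_1$. Expand its $\xi_-$-coordinate greedily in $|s_{-t}|,\dots,|s_0|$. The sums $\sum_{i\ge1}a_i|s_i|$ and $\sum_{i\le0}a_iu_i$ telescope and are bounded. We obtain
$$w=\sum_{|i|\le t}e_iv_i+O(1),\qquad|e_i|\le a_i,\qquad\sum|e_i||v_i|_0\ll\mu .$$
Take the word $(g_1^{e_1}\cdots g_t^{e_t})(g_0^{e_0}\cdots g_{-t}^{e_{-t}})$, times a word of bounded length for the remainder. Use the same expansion for all edges of the given type.

Let $\mathcal N_i$ be the sup norm on $2\times2$ matrices in the basis $1,g_i,g_{i+1},g_ig_{i+1}$. By the Cayley–Hamilton theorem and Lemma 3.2, the norms $\mathcal N_{i-1}$ and $\mathcal N_i$ differ by a factor $B_i^{O(1)}$. Multiplication by $g_i^{e_i}$ increases either of them by at most such a factor. Evaluating each bracket from right to left gives the bound. ∎

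We can now finish the dense case. Fix a type, and let $\Sigma'$ be the set of $j\in\Sigma$ of that type. We claim that the matrix $(\Phi_w(P_j))_{j\in\Sigma',\,w}$ has rank $|\Sigma'|$ over $\mathbb C(Y)$.

Expand at a point of $T$, and put $\mathcal O=\mathbb C[[\kappa]]$. By (3.3) the $P_j$ are distinct points of $\mathcal O^3$. So the image $\mathcal B$ of $\mathcal O[x,y,z]$ in $\mathcal O^{\Sigma'}$ is free of rank $|\Sigma'|\le\mu$. The algebra $\mathcal B/\kappa\mathcal B$ has dimension at most $\mu$, so it is spanned by polynomials of degree less than $\mu$. On the surface $\kappa=0$, each such polynomial is a linear combination of the functions $2\cos\theta(w)=\Phi_w$ with $|w|_j\le\mu$. By Nakayama's lemma the $\Phi_w$ span $\mathcal B$, which proves the claim.

Choose a nonzero maximal minor for each type. Let $\Xi$ be their product, viewed as a block diagonal determinant of size $\mu$. By Lemmas 3.2 and 6.5, its norm $\mathrm{Nm}\,\Xi$ is a nonzero polynomial in $\mathbb Z[\kappa]$ of degree $O(D\mu\log\mu)$. Cauchy's inequality gives
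$$\max_{|\kappa|=\varepsilon^2}\log|\mathrm{Nm}\,\Xi|\ge-O(D\mu\log^2\mu).\tag{6.3}$$

For an upper bound, consider a triple within $\mu^{-4}$ of the character of a diagonal unitary representation. It is realized by matrices
$$\begin{pmatrix}a&0\\ s&a^{-1}\end{pmatrix},\qquad\begin{pmatrix}b&s\\0&b^{-1}\end{pmatrix}$$
within $O(1/\mu)$ of unitary ones. Our words have length $O(\mu)$, so $\Phi_w=O(1)$ at such triples. On the neighborhood of half that radius, $\Phi_w$ has derivatives $O(\mu^4)$. By Proposition 4.2, every $P_j$ lies well inside this neighborhood when $|\kappa|\le\varepsilon^2$. Hence $\log|\Xi|\le O(\mu\log\mu)$ there.

At least half of the $D$ points over such a value of $\kappa$ lie in components $V$ to which Proposition 6.4 applies. At these points, subtract row $j'+i$ from row $j+i$ for $1\le i\le W$. These rows have the same type, and the operation is unitriangular. It produces $W$ rows of size $O(\mu^4e^{-c_1W})$. Therefore, on $|\kappa|=\varepsilon^2$,
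$$\log|\mathrm{Nm}\,\Xi|\le D\big(O(\mu\log\mu)-\tfrac12c_1\mu^{4/3}\big).$$
This contradicts (6.3), so the dense case does not occur.

### 6.3. The sparse case

Here $m$ is bounded and $N\to\infty$. Constants may now depend on the bound in the sparse hypothesis.

By Lemma 3.4 we can fix $a_*$ such that at least half of the $\theta\in T$ satisfy $\theta(v_l)\notin\pi\mathbb Z$ for all $l\in I$ with $a_l>a_*$. Fix a small $\varepsilon$, and then a large $a^*\ge a(\varepsilon)$. Call a pivot $j$ *long* if $a_j\ge a^*$.

We claim that for each of these $\theta$, the values $\theta(v_j)$ at long pivots lie in a set of at most $C_2$ elements. Here $C_2$ depends on $\varepsilon$ but not on $a^*$.

Let $j$ be long. We may assume that $\gamma=\theta(v_j)$ has order greater than $\varepsilon^{-10}$. The event $b\gamma\in[\varepsilon/100,\varepsilon/50]$ has probability $\gg\varepsilon$. On this event $I$ contains a critical pivot $l$, by Lemma 4.5 and Proposition 4.7. Then
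$$0<\|b\theta(v_i)\|\le s:=K_1a_*\sqrt\varepsilon\tag{6.4}$$
for some $i$ in or adjacent to $I$. Indeed, if $\theta(v_l)\notin\pi\mathbb Z$, take $i=l$. Otherwise $a_l\le a_*$, and a neighbor of $l$ works because $2\theta\neq0$.

So for some $i$, (6.4) has conditional probability $p\ge1/(m+2)$. By Lemma 5.1,
$$p\ll\operatorname*{avg}_{|e|\le1/s}\ \sum_{|f|\le1/\varepsilon}\operatorname{ord}(e\theta(v_i)-f\gamma)^{-1/2}.$$
Terms of order greater than $\varepsilon^{-4}$ contribute $O(\varepsilon)$, and each $e$ has at most one other term. As in Lemma 6.2, we obtain a relation
$$e\theta(v_i)=f\gamma,\qquad1\le e\ll p^{-5},\qquad|f|\ll p^{-2}/\varepsilon .$$
By (6.4), $\theta(v_i)$ has order at least $\pi/s$. For small $\varepsilon$ this forces $f\ne0$, which proves the claim.

Among any $C_2+1$ long pivots there are therefore two, $j$ and $l$, such that $x_j-x_l$ vanishes at $\gg D/C_2^2$ points of $T$. This function has degree at most $4D/a^*$, by Lemma 3.2. For large $a^*$ it vanishes identically. By (3.3), $F$ takes at most $C_2$ values on long pivots.

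Consecutive long pivots $j<l$ are a bounded distance apart, by the sparse hypothesis and because $L\to\infty$. So $v_l$ has bounded coordinates at edge $j$. These coordinates, together with $F(v_j)$, $F(v_l)$ and $\operatorname{disc}F$, determine the coefficients of $F$ at edge $j$ up to two choices. Thus only boundedly many forms occur at long pivots. But the number of long pivots in a period tends to infinity, contradicting Lemma 2.2.

This completes the proof of Theorem 6.1. ∎

## 7. Genus and Dilatation

**Proposition 7.1.** *For primitive $A$, we have $\operatorname{genus}(Y)/D\to\infty$ as $N\to\infty$.*

*Proof.* Fix $k$, and put $\delta_i=100^{-i}\delta_0$ for $1\le i\le k$. The corresponding annuli in Lemma 4.4 are disjoint. Fix $n$ large in terms of $\delta_k$, and then $H$ large in terms of $n$.

By Theorem 6.1 a period has length $O(L)$, so some piece contains $\gg N$ edges. Let $N$ be large, and let $\theta\in T$ have order at least $D^{1/4}$. By Lemma 5.3 the piece contains $n$ pairwise $H$-independent edges.

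By Lemma 5.1, the probability that $b\theta$ has a $\delta_i$-passage at a given one of these edges is $\delta_i/4\pi^2+O(H^{-1/4})$. These events are pairwise independent up to an error $O(H^{-1/4})$. By Chebyshev's inequality, one of them occurs with probability at least $9/10$.

So for each $i$, at least $D/2$ points of $T$ have a $\delta_i$-passage. By Lemma 4.4, $\kappa$ has total ramification at least $D/4$ over each of the $k$ annuli. The Riemann–Hurwitz formula gives $2\operatorname{genus}(Y)-2\ge(k/4-2)D$. ∎

Let $X_0$ be an $\mathrm{SL}_2(\mathbb C)$ canonical component restricting to $Y$. We use the following result [TY, Theorem 1], which extends [BLZ]. On the components that contain irreducible characters, restriction to the fiber is a two-fold branched covering of $\operatorname{Fix}(A)$. Its ramification points are the binary dihedral characters that kill the longitude, and these are simple points.

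**Theorem 7.2.** *There are absolute constants $c>0$ and $V_0$ with the following property. If $A$ is primitive and $\operatorname{vol}(M_A)\ge V_0$, then the genus $g$ of any canonical component of the $\mathrm{SL}_2(\mathbb C)$ or $\mathrm{PSL}_2(\mathbb C)$ character variety of $M_A$ satisfies $\lambda^c\le g\le\lambda^2$.*

*Proof.* Large volume forces $N$ to be large. Let $\overline X_0$ be the image of $X_0$ in the $\mathrm{PSL}_2(\mathbb C)$ character variety. Let $G$ be the stabilizer of $Y$ in the group $H^1(S;\mathbb Z/2)$ of sign twists. There are dominant maps
$$X_0\to\overline X_0\to Y/G .$$

A nontrivial element of $G$ negates $x_0$ or $x_1$. It can fix only zeros and poles of that function, so it has at most $D$ fixed points on $Y$. Hence
$$2\operatorname{genus}(Y)-2\le|G|\,(2\operatorname{genus}(Y/G)-2)+3D .$$
By Proposition 7.1 and Theorem 6.1, $g\ge\operatorname{genus}(Y/G)\ge D\ge\lambda^c$ for large $N$.

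For the upper bound, the space curve $Y$ has degree at most $D/2$ by Lemma 3.2. So its genus is at most $D^2/8$. The map $X_0\to Y$ has degree at most two, and it is branched only at zeros and poles of $\kappa$. Thus $g\le D^2/4+D$. Since $D\le\lambda+8$, this is at most $\lambda^2$ for large $\lambda$. ∎

**Corollary 7.3.** *For every primitive $A$, the $\mathrm{SL}_2(\mathbb C)$ canonical components of at least one of $M_A$ and $M_{-A}$ have genus at least $\lambda^c/4-3$.*

*Proof.* The two bundles have the same curve $Y$. After replacing $A$ by $-A$ if necessary, at least $(D-8)/2$ points of $T$ satisfy $\theta\circ A=-\theta$. Each of these extends to a binary dihedral character of $M_A$, with antidiagonal meridian. So $X_0\to Y$ is a double cover branched at these points, if there are any. Hence $\operatorname{genus}(X_0)\ge D/4-3$, and Theorem 6.1 applies. ∎

**Remark 7.4.** If $A=\pm A_0^k$ with $A_0$ primitive, then $A$ and $A_0$ have the same curve $Y$. So the proof of Theorem 7.2 applies to every hyperbolic once-punctured torus bundle, with the volume and dilatation replaced by those of its primitive root.
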